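\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\cnums}{{\mathbf C}}
\newcommand{\cpbar}{\overline{\mathbf{CP}}^2}
\newcommand{\dbar}{\bar\partial}
\newcommand{\M}{{\mathcal M}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\K}{{\mathcal K}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\triv}[1]{\underline{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title{Rank Stable Instantons on $\cpbar$ without Monads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bryan and Sanders proved that the moduli space of based charge $k$ instantons on $\cpbar$ becomes homotopy equivalent to $BU(k)\times BU(k)$ as the rank tends to infinity. Their proof rests on King's classification of instantons by monads. We give a short proof that needs no classification. After trivial summands are added, one linear homotopy and the splitting of two extensions deform any family of the corresponding holomorphic bundles to sums of line bundles. These sums form a flag manifold, whose limit is $BU(k)\times BU(k)$.
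\end{abstract}

\maketitle

\section{Introduction}

Moduli spaces of based $SU(n)$-instantons of charge $k$ can be stabilized in two directions. Taubes \cite{Ta} let the charge grow and obtained, up to homotopy, a component of the space of based maps from the four-manifold to $BSU(n)$. One can also fix the charge and raise the rank by adding trivial connections. On the round $S^4$ this limit is homotopy equivalent to $BU(k)$, by work of Kirwan \cite{Kir} and Sanders \cite{Sa}.

Write $\M_k^n$ for the based moduli space on $\cpbar$ with the Fubini--Study metric, and $\M_k^\infty$ for the direct limit over $n$. The purpose of this note is to simplify the proof of the following theorem.

\begin{theorem}[Bryan--Sanders \cite{BS1}]\label{thm:main}
For every $k\ge 0$ there is a homotopy equivalence $\M_k^\infty\simeq BU(k)\times BU(k)$.
\end{theorem}

The proofs in \cite{BS1,BS2} first pass from instantons to framed holomorphic bundles on the blown-up plane. They then invoke King's classification \cite{Ki}. Every such bundle is the cohomology of a monad, the monad has a normal form given by five matrices subject to a cubic equation and non-degeneracy conditions, and the matrices are unique up to $GL(k)\times GL(k)$. The space of matrices is then shown to be a principal bundle over $\M_k^n$ which becomes contractible in the limit. The contraction is brief, and most of the work lies in the classification. We know of no earlier proof that avoids it.

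We keep only the passage to holomorphic bundles. In place of the classification and the principal bundle we use one exact sequence (Lemma \ref{lem:structure}), which comes from the splitting of vector bundles on $\mathbf{CP}^1$. It lets us push any sphere in $\M_k^\infty$ into the orbit of a single reducible instanton.

\begin{rem}
That this orbit carries the homotopy type of $\M_k^\infty$ was shown by Santos \cite[Theorem A.2]{San}, who deduced it from King's monads and the contraction in \cite{BS1}. We prove it directly. Killing $H^1$ by a universal extension is a device of Horrocks \cite{Ho}, and filtering a bundle on a ruled surface by its degrees on the fibres is classical (cf.\ \cite{Bro}). Two ideas are taken from \cite{BS1}: the rank $k$ cohomology bundles in Lemma \ref{lem:orbit}, and the use of an added trivial summand to keep a homotopy non-degenerate, as in \eqref{eq:homotopy}.
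\end{rem}

\section{The construction of the extension $\B$}

Let $X$ be the blow-up of $\mathbf{CP}^2$ at a point off a line $\ell$, and let $E$ be the exceptional curve. Projection from the point is a $\mathbf{CP}^1$-bundle $\pi:X\to\ell$, whose fibres we denote by $F$. We have
\[
\ell\sim E+F,\qquad K_X\sim-2\ell-F,\qquad \ell^2=\ell\cdot F=E\cdot F=1,\qquad E\cap\ell=\emptyset .
\]
Fix sections $z$ of $\O(\ell)$ and $e$ of $\O(E)$ defining $\ell$ and $E$. For a vector space $V$, put $\triv V=V\otimes\O$ and $V(D)=V\otimes\O(D)$.

Call a holomorphic bundle on $X$ \emph{admissible} if it has $c_1=0$ and $c_2=k$ and is trivial on $\ell$. A \emph{framing} is a holomorphic trivialization on $\ell$.

\begin{theorem}[King \cite{Ki}, Buchdahl \cite{Bu}; see also \cite{Ma}]\label{thm:corr}
Pulling back connections along the map $X\to\cpbar$ that collapses $\ell$ to the base point identifies $\M_k^n$ homeomorphically with the moduli space of framed admissible bundles of rank $n$.
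\end{theorem}

Buchdahl's proof of this correspondence is analytic and does not depend on the classification by monads. The space of framed bundles is topologized as a quotient of the space of framed integrable $\dbar$-operators, and stabilization becomes $\E\mapsto\E\oplus\O$.

A bundle on $\mathbf{CP}^1$ is a sum of line bundles $\O(d_i)$, and we call the $d_i$ its \emph{degrees}. For any bundle $\G$ on $X$,
\begin{equation}\label{eq:vanish}
\begin{aligned}
H^0(\G)&=0&&\text{if all degrees of $\G|_\ell$ are $<0$},\\
H^2(\G)&=0&&\text{if all degrees of $\G|_\ell$ are $>-3$}.
\end{aligned}
\end{equation}
Indeed, a section vanishing to order exactly $j\ge0$ along $\ell$ gives a non-zero section of $\G|_\ell(-j)$. This proves the first line, and the second is its Serre dual.

In particular $H^0$ and $H^2$ of $\E\otimes\E^*(-\ell)$ vanish for admissible $\E$. Framed bundles therefore have neither automorphisms nor obstructions, so by general deformation theory \cite{Lu,Ma} their moduli space $\M_k^n$ is a complex manifold with a universal family.

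Let $\E$ be admissible of rank $n$ and put $W=H^1(\E(-\ell))$. Riemann--Roch gives $\chi(\E(-\ell))=-k$, so $\dim W=k$ by \eqref{eq:vanish}. The identity element of $\Hom(W,W)=\Ext^1(W(\ell),\E)$ defines an extension
\begin{equation}\label{eq:B}
0\longrightarrow\E\longrightarrow\B\stackrel{\beta}{\longrightarrow}W(\ell)\longrightarrow0 .
\end{equation}
After twisting by $\O(-\ell)$ the coboundary map is the identity of $W$, so $\B(-\ell)$ has no cohomology. On $\ell$ the sequence splits, and $\B|_\ell\cong\O(1)^k\oplus\O^n$. The point of the construction is that $\B$ is an extension in a second way.

\begin{lem}\label{lem:structure}
If $H^1(\E^*)=0$, there is an exact sequence of bundles
\begin{equation}\label{eq:structure}
0\longrightarrow\O(E)^k\longrightarrow\B\longrightarrow\O(F)^k\oplus\O^{n-k}\longrightarrow0 .
\end{equation}
\end{lem}

\begin{proof}
The dual of \eqref{eq:B} gives $H^1(\B^*)=0$. Thus both $\G=\B(-\ell)$ and $\G=\B^*$ have $H^1(\G)=0$, and both have $H^2(\G(-F))=0$ by \eqref{eq:vanish}. Hence $H^1(\G|_F)=0$ for every fibre $F$. The first choice of $\G$ shows that the degrees of $\B|_F$ are $\ge0$, and the second that they are $\le1$. As $c_1(\B)\cdot F=k$, we get $\B|_F\cong\O(1)^k\oplus\O^n$ on every fibre.

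By base change, $A=\pi_*(\B(-\ell))$ is a bundle of rank $k$, and $(\pi^*A)(\ell)$ is a subbundle of $\B$ whose quotient is trivial on every fibre. The quotient is therefore $\pi^*C$ for a bundle $C$ of rank $n$ on $\ell$. Since $H^*(A)=H^*(\B(-\ell))=0$, we have $A\cong\O(-1)^k$. So we obtain
\[
0\longrightarrow\O(E)^k\longrightarrow\B\longrightarrow\pi^*C\longrightarrow0 .
\]
Restriction to $\ell$ shows that the degrees of $C$ are $\ge0$ and add up to $k$. Since $H^0(\O(-E))=0$, the dual sequence embeds $H^1(C^*)=H^1(\pi^*C^*)$ in $H^1(\B^*)=0$, so the degrees of $C$ are $\le1$. Thus $C\cong\O(1)^k\oplus\O^{n-k}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Call a bundle \emph{standard} if it is isomorphic to $\O(E)^k\oplus\O^m\oplus\O(-E)^k$ for some $m$. For $n\ge2k$, let $\R_k^n\subset\M_k^n$ be the subspace of framed standard bundles. We show that the inclusion of direct limits $\R_k^\infty\to\M_k^\infty$ is a homotopy equivalence. The first lemma below gives surjectivity on homotopy groups. The second identifies $\R_k^\infty$ and gives injectivity.

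A \emph{family} over a compact manifold $S$ is a smooth bundle on $S\times X$ with holomorphic structures on the slices $\{s\}\times X$ that vary smoothly with $s$. Cohomology groups of constant dimension form smooth vector bundles over $S$, with smoothly varying harmonic representatives \cite[Chapter 7]{Ko}. In particular \eqref{eq:B} can be formed in families, with $W$ a vector bundle over $S$.

Write $\E\sim\E'$ if two families are joined by a chain of families of admissible bundles over $S\times[0,1]$. If an admissible family $\E$ is an extension of $\G_2$ by $\G_1$, both trivial on $\ell$, then
\begin{equation}\label{eq:split}
\E\sim\G_1\oplus\G_2 .
\end{equation}
To see this, split the extension smoothly and scale the off-diagonal term of $\dbar$ to zero. The bundles remain trivial on $\ell$ because $H^1(\O_\ell)=0$.

\begin{lem}\label{lem:deform}
For any family $\E$ of admissible bundles over $S$ there are an integer $N$ and a family $\E'$ of standard bundles with $\E\oplus\O^N\sim\E'$.
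\end{lem}

\begin{proof}
Every vector bundle $V$ over $S$ is a summand of a trivial one, so we are free to replace $\E$ by $\E\oplus\triv V$.

\emph{Step 1: we may assume $H^1(\E^*)=0$ for every member.} Put $U=H^1(\E^*(-\ell))$. Form the extension \eqref{eq:B} for $\E^*$ and pull it back along $z:\triv U\to U(\ell)$ to get
\[
0\longrightarrow\E^*\longrightarrow\G\longrightarrow\triv U\longrightarrow0 .
\]
Its coboundary is $z:H^1(\E^*(-\ell))\to H^1(\E^*)$, which is onto because $H^1(\E^*|_\ell)=0$. So $H^1(\G)=0$. By \eqref{eq:split} we have $\E\oplus\triv U^*\sim\G^*$, and we replace $\E$ by $\G^*$. Let $n$ be the new rank and form $\B$ for the new $\E$.

\emph{Step 2: a second map out of $\B$.} Let $L$ be the unique subbundle of $\B|_\ell$ isomorphic to $\O(1)^k$. Both \eqref{eq:B} and \eqref{eq:structure} split on $\ell$, so they map $L$ isomorphically onto $W(\ell)|_\ell$ and $\O(F)^k|_\ell$ respectively. We choose
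\[
q:\B\longrightarrow W(F)\qquad\text{with}\qquad eq|_L=\beta|_L .
\]
This can be done as follows. As $\Hom(\O(E),\O(F))=0$, sequence \eqref{eq:structure} shows that, at a point of $S$, a map $q:\B\to W(F)$ is the same as a pair
\[
g:\O(F)^k\to W(F),\qquad h:\O^{n-k}\to W(F).
\]
Here $g$ is a constant matrix. Since $e$ has no zeros on $\ell$, the map $q\mapsto eq|_L$ is identified with $(g,h)\mapsto g$. It is thus a surjection of vector bundles over $S$, and a smooth choice of $q$ exists.

Because $\beta|_L$ is invertible, so is $g$. Hence $q$ is onto and $\ker q$ is an extension of $\O^{n-k}$ by $\O(E)^k$. As $H^1(\O(E))=0$, every member of the family $\ker q$ is isomorphic to $\O(E)^k\oplus\O^{n-k}$.

\emph{Step 3: the homotopy.} For $0\le t\le1$ define
\begin{equation}\label{eq:homotopy}
\beta_t=\bigl((1-t)\beta+t\,eq,\ \ tz\bigr):\ \B\oplus\triv W\longrightarrow W(\ell).
\end{equation}
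Off $\ell$ this map is onto, because of $tz$ when $t>0$ and because of $\beta$ when $t=0$. On $\ell$ its restriction to $L$ is the isomorphism $\beta|_L$ for every $t$. So the kernels $\K_t$ form a family of bundles, and $\K_t|_\ell\cong(\B\oplus\triv W)|_\ell/L$ is trivial. Therefore
\[
\E\oplus\triv W=\K_0\sim\K_1 .
\]
Now $\beta_1$ is the composite of the surjections
\[
\B\oplus\triv W\xrightarrow{\ q\oplus1\ }W(F)\oplus\triv W\xrightarrow{\ (e,z)\ }W(\ell).
\]
The second has kernel $W(F-\ell)=W(-E)$, since $e$ and $z$ have no common zero. Thus $\K_1$ is an extension of $W(-E)$ by $\ker q$. By \eqref{eq:split}, $\K_1\sim\ker q\oplus W(-E)$, which is a family of standard bundles.
\end{proof}

\begin{lem}\label{lem:orbit}
$\R_k^n$ is homeomorphic, compatibly with stabilization, to the manifold of pairs $(P,Q)$ of orthogonal $k$-planes in $\cnums^n$. The tautological bundles $P$ and $Q$ extend to vector bundles on $\M_k^n$.
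\end{lem}

\begin{proof}
To a pair $(P,Q)$ assign the bundle
\[
\E_{P,Q}=P(E)\oplus\triv{(P+Q)^\perp}\oplus Q(-E),
\]
framed by means of $e|_\ell$. The space $\Hom(\O(aE),\O(bE))$ is spanned by $e^{b-a}$ if $a\le b$ and is zero otherwise. So the automorphisms of a standard bundle restrict on $\ell$ to precisely the invertible block triangular matrices, and a framing up to automorphism is the same as a flag $P\subset Q^\perp\subset\cnums^n$. Hence $(P,Q)\mapsto\E_{P,Q}$ is a continuous bijection from a compact space onto the Hausdorff space $\R_k^n$, and so a homeomorphism.

The spaces $H^1(\E(-\ell))$ and $H^1(\E^*(-\ell))$ have constant dimension $k$, so they form vector bundles on $\M_k^n$. The framing gives a bundle map
\[
\cnums^n=H^0(\E|_\ell)\longrightarrow H^1(\E(-\ell))
\]
whose kernel at $\E$ is $H^0(\E)$. At $\E_{P,Q}$ this kernel is $Q^\perp$, so over $\R_k^n$ the map identifies $Q$ with $H^1(\E(-\ell))$. In the same way $H^0(\E_{P,Q}^*)$ is the annihilator of $P$, which identifies $P^*$ with $H^1(\E^*(-\ell))$.
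\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:orbit}, $\R_k^\infty$ is the quotient by $U(k)\times U(k)$ of the contractible Stiefel manifold of orthonormal $2k$-frames in $\cnums^\infty$. It is therefore a model for $BU(k)\times BU(k)$, with universal bundles $P$ and $Q$.

A based instanton of rank $n+1$ comes from rank $n$ exactly when its holonomy fixes the last vector of the frame. This condition is closed, and splitting off the resulting parallel section is continuous. So the maps $\M_k^n\to\M_k^{n+1}$ are closed embeddings of manifolds, hence cofibrations. It follows that $\M_k^\infty$ has the homotopy type of a CW complex and that each of its compact subsets lies in some $\M_k^n$.

Any map $S^i\to\M_k^\infty$, $i\ge0$, is thus homotopic to a smooth map into some $\M_k^n$, which gives a framed family $\E$ over $S^i$. Apply Lemma \ref{lem:deform}. The framing of $\E\oplus\O^N$ extends along the deformation, because it is a trivialization of the vector bundle of sections over $\ell$, and trivializations extend from $S^i\times\{0\}$ to $S^i\times[0,1]$. So the map is freely homotopic to a map into $\R_k^\infty$. The cases $i=0,1$ show that $\M_k^\infty$, like $\R_k^\infty$, is connected and simply connected. Base points may then be ignored, and $\pi_i(\R_k^\infty)\to\pi_i(\M_k^\infty)$ is onto for all $i$.

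Suppose that $f:S^i\to\R_k^\infty$ is null-homotopic in $\M_k^\infty$, and hence in some $\M_k^n$. Since $P$ and $Q$ extend to $\M_k^n$, the bundles $f^*P$ and $f^*Q$ are trivial. But $f$ classifies this pair of bundles, so $f$ is null-homotopic in $\R_k^\infty$.

The inclusion $\R_k^\infty\to\M_k^\infty$ is therefore an isomorphism on all homotopy groups, and by Whitehead's theorem it is a homotopy equivalence.
\end{proof}

The argument also recovers the universal bundles found in \cite{BS1}. The bundle $Q$ extends as $H^1(\E(-\ell))$. By Serre duality and multiplication by $z$, the bundle $P$ extends as
\[
H^1(\E^*(-\ell))^*\cong H^1(\E(-\ell-F))\cong H^1(\E(-F))=H^1(\E(-\ell+E)).
\]

\end{document}
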